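\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremF}{Theorem $F$}
\newtheorem*{theoremQ}{Theorem $Q$}
\newtheorem*{theoremD}{Theorem $D$}
\newtheorem*{theoremR}{Theorem $R$}
\newtheorem*{theoremFG}{Theorem $F_G$}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sk}{sk}
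\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\const}{const}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\begin{center}\LARGE{Homotopy Limits of Nerves of Fibrant Categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}

\begin{quote}
\textsc{Abstract}. For a small category $I$ of finite cohomological dimension we construct a diagram $W\colon I\to Cat$ with the following property. If the vertices of $X\colon I\to Cat$ are fibrant in Thomason's model structure, the category of natural transformations $\Hom(W,X)$ models the homotopy limit of the nerves of $X$. Nothing is required of the functors in $X$. The proof characterizes the fibrant categories by a condition of the kind found in Quillen's Theorem $B$. It also shows that the functors from a finite cofibrant category to a fibrant one model the derived mapping space.

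When the over categories of $I$ are finite posets we prove the converse: such a $W$ exists only if $I$ has finite cohomological dimension. None exists for cosimplicial diagrams. On the other hand, one explicit fibrant replacement leads to a categorical model for the homotopy limit of every diagram of categories, of any shape. The first result is also proved equivariantly.
\end{quote}

\tableofcontents

\section*{Introduction}

The homotopy colimit of the nerves of a diagram $X\colon I\to Cat$ is the nerve of its Grothendieck construction, with no assumption on $I$ or on $X$ \cite{Tho79}. The corresponding results for homotopy limits are conditional. Quillen's Theorem $B$ \cite{Qui} deals with homotopy fibers. It was extended to longer zig-zags by Dwyer, Kan and Smith \cite{DKS}, and to homotopy pullbacks by Barwick and Kan \cite{BKn}. Dotto \cite{Dot14,Dot16} proved that the Bousfield--Kan formula can be evaluated inside $Cat$ when $NI$ is finite dimensional and $X$ is Reedy quasi-fibrant. His hypothesis concerns the functors in $X$, and it has to be checked anew for each diagram. For simplicial sets one only needs each vertex to be a Kan complex, and this can always be arranged. In this paper we study to what extent the same is true for categories.
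\vspace{.4cm}

For $W,X\colon I\to Cat$, let $\Hom(W,X)$ be the category whose objects are the natural transformations $W\to X$ and whose morphisms are the natural transformations $W\times[1]\to X$. Its nerve is the simplicial mapping space $\Hom(NW,NX)$, see \cite{Lyd}. We refer to $W$ as a weight. A functor is a weak equivalence, and a category is contractible, if this holds for the nerve. Thomason's model structure on $Cat$ \cite{Tho80} is transferred along the adjunction
\[T=c\Sd^2\colon sSet\rightleftarrows Cat\colon \Ex^2N=E\]
where $c$ is left adjoint to $N$. Thus $C$ is fibrant when $EC$ is a Kan complex. Every category has a functorial fibrant replacement. Categories with a calculus of left fractions are fibrant \cite{LTW}, and so are the categories of weak equivalences of partial model categories \cite{MO} and of fibration categories \cite{Mei}. If $X$ is pointwise fibrant, $\Hom(N(I/-),EX)$ is a model for $\holim_INX$.

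\begin{defn*}
A diagram $K\colon I\to sSet$ has finite length if it is built from $\emptyset$ in finitely many steps, each of which attaches a set of cells $I(i,-)\times\Delta^n$ of a single dimension $n$ along their boundaries. It is a bounded resolution of $I$ if in addition every $K_i$ is weakly contractible.
\end{defn*}

When $NI$ is finite dimensional, $N(I/-)$ is a bounded resolution. In general one exists exactly when the cohomological dimension $\cd I$ is finite (Lemma \ref{EG}). Here $\cd I$ is the projective dimension of the constant diagram $\Z$ in $Ab^I$. This includes towers and groups of finite cohomological dimension, whose nerves are usually infinite dimensional.

\begin{theoremF}
Let $X\colon I\to Cat$ be pointwise fibrant. If $\cd I$ is finite and $K$ is a bounded resolution of $I$, there is a natural weak equivalence
\[N\Hom(TK,X)\stackrel{\simeq}{\longrightarrow}\Hom(K,EX)\simeq\holim_INX\]
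For arbitrary $I$, the space $\holim_INX$ is the homotopy limit of the tower formed by the nerves of the categories $\Hom\big(T\sk_nN(I/-),X\big)$.
\end{theoremF}

This does not follow from general model category theory, because Thomason's model structure is not cartesian. The substitute for the pushout-product axiom comes from Quillen's Theorem $B$. Put $D^n=T\Delta^n$ and $\partial D^n=T\partial\Delta^n$. For $F\colon\partial D^n\to C$, let $\Fill(F)$ be the fiber over $F$ of the restriction $\Fun(D^n,C)\to\Fun(\partial D^n,C)$. For $n\geq1$ its objects are the diagrams of natural transformations $F\to G\leftarrow\const_x$, with $x$ an object of $C$. A natural transformation $\eta\colon F'\to F$ induces a functor $\eta^\ast\colon\Fill(F)\to\Fill(F')$ by precomposition.

\begin{theoremQ}
A small category $C$ is fibrant if and only if $\eta^\ast$ is a weak equivalence for every $n\geq1$ and every morphism $\eta$ of $\Fun(\partial D^n,C)$.
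\end{theoremQ}

The problem of describing the fibrant categories is discussed in \cite{Bek,MO}. Theorem $Q$ gives a homotopical description, though not a list of elementary axioms. It implies that the internal hom of $Cat$ is homotopically correct on finite cofibrant sources.

\begin{cor*}
If $A$ is a finite cofibrant category and $C$ is fibrant, then $N\Fun(A,C)$ is the derived mapping space from $NA$ to $NC$.
\end{cor*}

Let us spell out the case $n=1$. For any two functors $f\colon A\to C\leftarrow B\colon g$ with fibrant target, the homotopy pullback is modelled by the category of objects $a\in A$ and $b\in B$ together with a zig-zag
\[f(a)\longrightarrow\bullet\longleftarrow\bullet\longrightarrow\bullet\longleftarrow g(b)\]
Three arrows are enough when $C$ has a strict $3$-arrow calculus \cite{BKn}. They are not enough for all fibrant categories, since the displayed zig-zag $D^1$ is itself fibrant. For the same reason the weight $I/-$ of \cite{Dot14} cannot be used in Theorem $F$, and we do not recover Dotto's theorem as a special case.

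Theorem $F$ also presents limits of $\infty$-categories, for diagrams of partial model categories and arbitrary functors that preserve weak equivalences (Corollary \ref{partial}). For pullbacks this is due to Barwick and Kan \cite{BKn}. The results of Bergner \cite{Ber} and Harpaz \cite{Har} allow more general shapes, but they require Quillen functors. Constant diagrams of cofibration categories are treated in \cite{KS}.
\vspace{.4cm}

Our second main result shows that the dimension hypothesis cannot be removed by choosing a better weight. We say that $W\colon I\to Cat$ \emph{computes homotopy limits} if $N\Hom(W,X)$ is weakly equivalent to $\holim_INX$ for every pointwise fibrant $X$. We ask for no naturality, and for no cofibrancy or finiteness of $W$.

\begin{theoremD}
Suppose that every over category $I/i$ is a finite poset. Then some weight computes homotopy limits over $I$ if and only if $\cd I$ is finite. Moreover, no weight computes homotopy limits over $\Delta$.
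\end{theoremD}

For example, there is no such weight on the disjoint union of all the punctured cubes, although this category is left-finite in the sense of \cite{Dot14}. We do not know whether the equivalence in Theorem $D$ holds for all $I$. In particular we do not settle it for finite groups.

Theorem $D$ is about weights that work for all fibrant replacements at once. The obstruction disappears for one particular replacement. Let $\F$ be a small skeleton of the category of finite weakly contractible simplicial sets, and set $RC=\F/NC$. Let $J$ be the category whose objects are the functors $\sigma\colon[n]\to I$ and whose morphisms are the injective order preserving maps over $I$. Let $u\colon J\to I$ send $\sigma$ to $\sigma(n)$.

\begin{theoremR}
The category $RC$ is fibrant and naturally weakly equivalent to $C$. For every small category $I$ and every diagram $X\colon I\to Cat$ there is a natural zig-zag of weak equivalences
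\[N\Hom\big(u/-,RX\big)\simeq\holim_INX\]
\end{theoremR}

If all contractible simplicial sets are allowed, this is an instance of the description of mapping spaces by cocycle categories, due to Dwyer and Kan \cite{DK} and Jardine \cite{Jar}. Our contribution here is that finite ones suffice, so that $RC$ is small and does not depend on $I$.
\vspace{.4cm}

Finally, let a finite group $G$ act on $I$. The homotopy limit of a $G$-diagram in the sense of \cite{JS} is a $G$-space \cite{DM}, and Theorem $F$ has the following refinement. We write $G_i$ for the stabilizer of an object $i$.

\begin{theoremFG}
Suppose that $NI$ is finite dimensional. Let $X\colon I\to Cat$ be a $G$-diagram such that $X_i^H$ is fibrant for every object $i$ and every subgroup $H\leq G_i$. Then
\[N\Hom\big(TN(I/-),X\big)\longrightarrow\holim_INX\]
is a weak $G$-equivalence.
\end{theoremFG}

\section{Finite-dimensional homotopy limits of categories}\label{finite}

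This section contains the proofs of Theorems $Q$ and $F$. We write $\sd P$ for the poset of finite non-empty chains in a poset $P$, so that $TNP=\sd^2P$ naturally in $P$. For a simplicial subset $L\subset NP$, the poset $TL\subset\sd^2P$ consists of the chains all of whose members are simplices of $L$. It is closed downwards. Taking the maximum twice gives a natural map $\tau\colon T\Delta^q=\sd^2[q]\to[q]$.

For $K\colon I\to sSet$ and $X\colon I\to Cat$, precomposition with
\[T(K\times\Delta^q)\longrightarrow TK\times T\Delta^q\stackrel{\id\times\tau}{\longrightarrow}TK\times[q]\]
defines a natural comparison map
\[\gamma\colon N\Hom(TK,X)\longrightarrow\Hom(K,EX)\]
On vertices it is the adjunction bijection.

The next two lemmas follow the method by which Barwick and Kan compare their two nerves of a relative category \cite{BKrel}, which goes back to Kan's work on $\Ex$. We need to carry it out relative to a boundary.

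\begin{lemma}\label{stair}
Let $\pi\colon A\to B$ be a map of posets with $A$ finite, and let $f\leq g$ be endomorphisms of $A$ over $B$. Then $\sd f$ and $\sd g$ are joined by a zig-zag of inequalities between endomorphisms of $\sd A$ over $\sd B$.
\end{lemma}

\begin{proof}
List the elements $a_1,\dots,a_r$ of $A$ so that $a_s<a_t$ implies $s<t$. Let $h_s$ agree with $f$ on $a_1,\dots,a_s$ and with $g$ on the other elements. This is an order preserving map over $B$, with $h_0=g$ and $h_r=f$. The maps $h_{s-1}$ and $h_s$ differ at most at $a_s$, where their values are comparable. Therefore $h_{s-1}(\alpha)\cup h_s(\alpha)$ is a chain for every chain $\alpha$, and its image in $B$ is $\pi(\alpha)$. This union defines an endomorphism over $\sd B$ that lies above both $\sd h_{s-1}$ and $\sd h_s$.
\end{proof}

\begin{lemma}\label{fiber}
Let $C$ be any small category, $n\geq0$ and $F\colon\partial D^n\to C$. Then $\gamma$ restricts to a weak equivalence from $N\Fill(F)$ to the fiber over $F$ of
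\[\Hom(\Delta^n,EC)\longrightarrow\Hom(\partial\Delta^n,EC)\]
\end{lemma}

\begin{proof}
Put $V^p=T(\Delta^n\times\Delta^p)=\sd^2([n]\times[p])$. Let $\pi\colon V^p\to D^n$ be the projection, and write $\tau\colon V^p\to[p]$ for the other projection followed by $\tau$. The preimage $\pi^{-1}(\partial D^n)$ is $T(\partial\Delta^n\times\Delta^p)$. Let $Z_{p,q}$ be the set of functors $V^p\times[q]\to C$ that restrict to $(v,s)\mapsto F\pi(v)$ on $\pi^{-1}(\partial D^n)\times[q]$. These sets form a bisimplicial set. Its edge $Z_{0,\bullet}$ is $N\Fill(F)$, and its edge $Z_{\bullet,0}$ is the fiber in the statement. We claim that both maps
\[Z_{0,\bullet}\stackrel{a}{\longrightarrow}\diag Z\stackrel{b}{\longleftarrow}Z_{\bullet,0}\]
induced by degeneracies are weak equivalences.

The simplicial set $Z_{p,\bullet}$ is the nerve of a category. An endomorphism of $V^p$ over $D^n$ induces an endofunctor of this category, and an inequality between two such endomorphisms induces a natural transformation. Consider the endomorphism $e(x,y)=(x,0)$ of $[n]\times[p]$ over $[n]$. Apply Lemma \ref{stair} to $e\leq\id$, and then to each step of the resulting zig-zag. This joins $\sd^2e$ to the identity over $D^n$. Hence $Z_{0,\bullet}\to Z_{p,\bullet}$ is a homotopy equivalence for every $p$, and $a$ is a weak equivalence.

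Now fix $q$. Given $x\in Z_{p,q}$ and $\alpha\colon[p]\to[1]$, the functor
\[(v,s)\longmapsto x\big(v,\alpha(\tau v)\cdot s\big)\]
again lies in $Z_{p,q}$. By the naturality of $\tau$ this defines a homotopy $Z_{\bullet,q}\times\Delta^1\to Z_{\bullet,q}$, which deforms $Z_{\bullet,q}$ onto $Z_{\bullet,0}$. So $b$ is a weak equivalence.

Restriction along $(\id,\tau)\colon V^p\to V^p\times[p]$ defines a simplicial map $\psi\colon\diag Z\to Z_{\bullet,0}$. It satisfies $\psi b=\id$ and $\psi a=\gamma$, and the lemma follows.
\end{proof}

By a \emph{quasi-fibration} of categories we mean a Grothendieck fibration whose base change functors are weak equivalences. Quasi-fibrations are stable under pullback, and their fibers are homotopy fibers by the corollary to Theorem $B$ in \cite[\S1]{Qui}. Hence pullbacks along them are homotopy pullbacks. Since base change is bijective on the components of the fibers, a quasi-fibration maps the objects of each component of its source onto the objects of a component of its target.

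The restriction $\rho\colon\Fun(D^n,C)\to\Fun(\partial D^n,C)$ is always a Grothendieck fibration. Indeed, let $G$ extend $F$ and let $\eta\colon F'\to F$. Define $\eta^\ast G$ to be $F'$ on $\partial D^n$ and $G$ elsewhere, with structure maps $F'(v)\to F(v)\to G(w)$ for $v\leq w$, $v\in\partial D^n$ and $w\notin\partial D^n$. This is a functor because $\partial D^n$ is closed downwards, and the evident map $\eta^\ast G\to G$ is cartesian. Theorem $Q$ therefore states that $C$ is fibrant exactly when $\rho$ is a quasi-fibration for all $n$, the case $n=0$ being automatic.

\begin{proof}[Proof of Theorem $Q$]
Suppose that $C$ is fibrant, and let $\eta\colon F'\to F$. Pull the Kan fibration $\Hom(\Delta^n,EC)\to\Hom(\partial\Delta^n,EC)$ back along the edge $\gamma(\eta)$. We obtain a Kan fibration $M\to\Delta^1$, whose fibers $M_0$ and $M_1$ include into $M$ by weak equivalences. Applying $\gamma$ to the natural transformation $\eta^\ast G\to G$ gives a homotopy between the composites
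\[N\Fill(F)\stackrel{\eta^\ast}{\longrightarrow}N\Fill(F')\stackrel{\gamma}{\longrightarrow}M_0\subset M\qquad\text{and}\qquad N\Fill(F)\stackrel{\gamma}{\longrightarrow}M_1\subset M\]
Both maps labelled $\gamma$ are weak equivalences by Lemma \ref{fiber}. Hence so is $\eta^\ast$.

Conversely, suppose that $\rho$ is a quasi-fibration for all $n$, and consider a horn $\Lambda=\Lambda^n_j$. The simplex $\Delta^n$ is obtained from $\Lambda$ by attaching two cells. Thus $\Fun(D^n,C)\to\Fun(T\Lambda,C)$ is a composite of two quasi-fibrations, and its image on objects is a union of components. This image contains the constant functors. In the poset of faces of $\Lambda$ we have $\sigma\leq\sigma\cup\{j\}\geq\{j\}$. By Lemma \ref{stair}, the identity of $T\Lambda$ is then joined by a zig-zag to a constant map. So every component of $\Fun(T\Lambda,C)$ contains a constant functor. It follows that every functor $T\Lambda\to C$ extends to $D^n$, which means that $EC$ is a Kan complex.
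\end{proof}

We state the inductive step in a form that also covers the equivariant case. A diagram of sets is regarded as a diagram of discrete categories, or of discrete simplicial sets.

\begin{lemma}\label{cells}
Let $X\colon I\to Cat$, and let $\emptyset=K^0\subset\dots\subset K^r=K$ be diagrams of simplicial sets. Suppose that $K^s$ is obtained from $K^{s-1}$ by attaching $O^s\times\Delta^{n_s}$ along $O^s\times\partial\Delta^{n_s}$, where $O^s\colon I\to Set$ is such that $\Hom(O^s,X)$ is fibrant. Then $\gamma\colon N\Hom(TK,X)\to\Hom(K,EX)$ is a weak equivalence.
\end{lemma}

\begin{proof}
We use induction on $s$. Put $O=O^s$, $n=n_s$ and $C=\Hom(O,X)$. This category is a limit of values of $X$, indexed by the elements of $O$. Since $T$ preserves colimits and $E$ preserves limits, for a simplicial set $L$ we have
\[\Hom\big(T(O\times L),X\big)\cong\Fun(TL,C)\qquad\qquad\Hom(O\times L,EX)\cong\Hom(L,EC)\]
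compatibly with $\gamma$. Consider the square
\[\xymatrix{N\Hom(TK^s,X)\ar[r]^-{\gamma}\ar[d]&\Hom(K^s,EX)\ar[d]\\
N\Hom(TK^{s-1},X)\ar[r]^-{\gamma}&\Hom(K^{s-1},EX)}\]
The left map is the nerve of a pullback of $\rho$, and $\rho$ is a quasi-fibration by Theorem $Q$. The right map is a pullback of the Kan fibration $\Hom(\Delta^n,EC)\to\Hom(\partial\Delta^n,EC)$. On both sides the fibers are therefore homotopy fibers, and $\gamma$ is a weak equivalence on them by Lemma \ref{fiber}. The bottom map is a weak equivalence by induction, and hence so is the top one.
\end{proof}

The following is the argument of Eilenberg and Ganea \cite{EG}, applied to diagrams. A diagram of abelian groups is called free if it is a sum of diagrams $\Z[I(i,-)]$.

\begin{lemma}\label{EG}
A small category $I$ has a bounded resolution if and only if $\cd I$ is finite.
\end{lemma}

\begin{proof}
The normalized chains of a bounded resolution form a free resolution of $\Z$ of finite length. Conversely, choose $d\geq\max(3,\cd I)$ and let $K'=\sk_{d-1}N(I/-)$. This diagram has finite length and is pointwise $(d-2)$-connected. Its homology $M=H_{d-1}(K')$ is a $d$-th syzygy of $\Z$, and is therefore projective. By the Eilenberg swindle there is a free diagram $M'$ such that $M\oplus M'$ is free. For each generator of $M'$ attach a $(d-1)$-cell along a constant map. The result $K''$ is pointwise $(d-2)$-connected and of dimension $d-1$, and $H_{d-1}(K'')$ is free.

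By the Hurewicz theorem and simplicial approximation, each generator of $H_{d-1}(K'')$ is represented by a map $\Sd^k\partial\Delta^d\to K''_i$ for some $i$ and $k$. Attach $I(i,-)\times\Sd^k\Delta^d$ along each of these maps. Ordering the new simplices by dimension, this takes $d+1$ further steps. The resulting diagram is pointwise simply connected and acyclic.
\end{proof}

\begin{proof}[Proof of Theorem $F$]
If $O$ is a coproduct of diagrams $I(i,-)$, then $\Hom(O,X)$ is a product of vertices of $X$, and so it is fibrant. By Lemma \ref{cells}, $\gamma$ is a weak equivalence for every $K$ of finite length. A bounded resolution is a cofibrant replacement of the point in the projective model structure, and $EX$ is a pointwise fibrant replacement of $NX$. Hence $\Hom(K,EX)$ is a model for $\holim_INX$.

For arbitrary $I$, the skeleta of $N(I/-)$ have finite length. The space $\Hom(N(I/-),EX)$ is the limit of the tower of Kan fibrations $\Hom(\sk_nN(I/-),EX)$. The second statement now follows from the naturality of $\gamma$.
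\end{proof}

The description of homotopy pullbacks in the introduction comes directly from Theorem $Q$. The category described there is the pullback of the quasi-fibration $\Fun(D^1,C)\to C\times C$ along $f\times g$, and the inclusion of the constant functors $C\to\Fun(D^1,C)$ is a weak equivalence over $C\times C$.

\begin{cor}
If $A$ is finite and cofibrant and $C$ is fibrant, the map $N\Fun(A,C)\to\Hom(NA,\Ex^\infty NC)$ is a weak equivalence.
\end{cor}

\begin{proof}
Put $Y=\Ex^\infty NC$. First let $A=TL$ with $L=\Delta^n$ or $\partial\Delta^n$, so that $NA=\Sd^2L$. The formula defining $\gamma$ gives a commutative square
\[\xymatrix{\Hom(\Sd^2L,NC)\ar[r]^-{\gamma}\ar[d]&\Hom(L,\Ex^2NC)\ar[d]\\
\Hom(\Sd^2L,Y)\ar[r]&\Hom(L,\Ex^2Y)}\]
The top map is a weak equivalence by Lemma \ref{cells}. The right one is induced by a weak equivalence of Kan complexes. The bottom one is a weak equivalence because its composite with the weak equivalence $\Hom(L,Y)\to\Hom(\Sd^2L,Y)$ is induced by $Y\to\Ex^2Y$. This proves the claim for $D^n$ and $\partial D^n$.

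The functor $N\Fun(-,C)$ sends pushouts along $\partial D^n\to D^n$ to homotopy pullbacks, by Theorem $Q$. So does $\Hom(N(-),Y)$, because the nerve sends them to homotopy pushouts \cite[4.2, 4.3]{Tho80}. The claim therefore holds for finite cell complexes and for their retracts. Every cell complex is a filtered colimit of finite ones \cite{MRV}, so a finite cofibrant category is such a retract.
\end{proof}

\begin{cor}\label{partial}
Let $K$ be a bounded resolution of $I$. Let $X$ be an $I$-diagram of small partial model categories and functors that preserve weak equivalences. Let $\mathcal L\subset\Hom(TK,X)$ be the full subcategory of the natural transformations that send all morphisms to weak equivalences. With the pointwise weak equivalences, $\mathcal L$ presents the limit of the $\infty$-categories presented by the $X_i$.
\end{cor}

\begin{proof}
Write $w$ for the subcategory of weak equivalences. The Rezk nerve of $\mathcal L$ is given in degree $n$ by the nerve of
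\[w(\mathcal L^{[n]})\cong\Hom\big(TK,w(X^{[n]})\big)\]
Each $X_i^{[n]}$ is a partial model category \cite{BKpart}, so $w(X_i^{[n]})$ is fibrant by the main theorem of \cite{MO}. By Theorem $F$, the Rezk nerve of $\mathcal L$ is the levelwise homotopy limit of the Rezk nerves of the $X_i$. These are levelwise equivalent to complete Segal spaces \cite{BKpart}, and homotopy limits of complete Segal spaces are computed levelwise.
\end{proof}

\section{Infinite-dimensional homotopy limits of categories}

We turn to Theorem $D$. The idea is that a weight which computes homotopy limits must connect any two maps into a contractible diagram in a uniformly bounded number of steps. We then show that this number bounds the cohomological dimension.

We use the criterion of Meier and Ozornova \cite[Lemma 4.2]{MO}: a category $C$ is fibrant if and only if every functor $F\colon T\Lambda^n_n\to C$ admits natural transformations $F\to G\leftarrow\const_x$. Call $C$ \emph{conical} if its identity functor admits natural transformations $\id\to g\leftarrow\const_x$. Conical categories are thus fibrant and contractible, and they are closed under products. An example is $D^1$.

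A weight $W$ has \emph{diameter at most $m$} if it is pointwise contractible and, for every pointwise conical $X$, the category $\Hom(W,X)$ is non-empty and any two of its objects are joined by a zig-zag of $m$ morphisms. We always take $m\geq1$.

\begin{lemma}\label{diam}
If $W\colon I\to Cat$ computes homotopy limits, then it has diameter at most $m$ for some $m$. Let $v\colon P\to I$ be a functor such that every $i/v$ is a disjoint union of categories with initial objects. Then $W\circ v$ also has diameter at most $m$.
\end{lemma}

\begin{proof}
Fix an object $i$ and a fibrant category $C$, and let $X_j=\prod_{I(j,i)}C$. Then $\Hom(W,X)\cong\Fun(W_i,C)$, while $\Hom(N(I/-),EX)\cong\Hom(N(I/i),EC)$ is weakly equivalent to $NC$. Taking $C$ discrete with two objects shows that $W_i$ is non-empty and connected. Now let $W_i\to C$ be a fibrant replacement. Since $\Fun(W_i,C)$ is connected, this weak equivalence is homotopic to a constant map. Hence $W_i$ is contractible.

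For pointwise conical $X$ the category $\Hom(W,X)$ is contractible. Suppose that for each $m$ there were such a diagram $X^m$, with two objects of $\Hom(W,X^m)$ at distance greater than $m$. Then $\Hom(W,\prod_mX^m)=\prod_m\Hom(W,X^m)$ would be disconnected. This is impossible, as $\prod_mX^m$ is pointwise conical.

For the last claim let $X\colon P\to Cat$ be pointwise conical. The values of the right Kan extension $v_\ast X$ are products of values of $X$, so they are conical. Moreover $\Hom(W\circ v,X)\cong\Hom(W,v_\ast X)$.
\end{proof}

Fix a finite poset $P$ with a greatest element $t$. A \emph{marked complex} is an abstract simplicial complex $Y$ with sets of vertices $Y_p$ for $p\in P$, such that $Y_p\subset Y_q$ for $p\leq q$ and $Y_t$ contains all the vertices. A map of marked complexes is a simplicial map that preserves these sets. Subcomplexes inherit a marking. Two maps $f$ and $g$ are contiguous if $f(\sigma)\cup g(\sigma)$ is a simplex for every simplex $\sigma$.

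Let $Y^+$ be obtained from $Y$ by adding a vertex $k_p$ for each $p\in P$. Its simplices are the non-empty sets
\[\sigma\cup\{k_p\mid p\in S\}\]
where $\sigma$ is empty or a simplex of $Y$, the set $S$ is a possibly empty chain in $P$, and $\sigma\subset Y_p$ for all $p\in S$. We mark it by $Y^+_q=Y_q\cup\{k_p\mid p\leq q\}$. The full subcomplex on $Y_q^+$ is a cone with apex $k_q$.

An \emph{$m$-contraction} of a subcomplex $Z\subset Y$ is a sequence of maps $f_0,\dots,f_m\colon Z\to Y^+$ in which consecutive maps are contiguous, $f_0$ lands in $Y$, and $f_m$ lands in the vertices $k_p$. We do not require $f_0$ to be the inclusion. We say that $Y$ has \emph{depth at most $m$} if every finite subcomplex has an $m$-contraction.

The next lemma plays the role that cores play for finite spaces and complexes \cite{Sto,BM}. It lets us assume that $f_0$ does not push any vertex into a smaller $Y_p$.

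\begin{lemma}\label{core}
Suppose that $Y$ has depth at most $m$. After enlarging the sets $Y_p$, we can arrange that every finite subcomplex has an $m$-contraction for which $f_0(y)\in Y_p$ implies $y\in Y_p$.
\end{lemma}

\begin{proof}
Consider the markings of the complex $Y$ that contain the given one and have depth at most $m$. The union of a chain of them again has depth at most $m$. Indeed, on a finite subcomplex the union agrees with some member of the chain, and enlarging the marking only enlarges $Y^+$. By Zorn's lemma we may assume that the marking is maximal.

Choose an $m$-contraction $f^Z_0,\dots,f^Z_m$ of each finite subcomplex $Z$. Choose also an ultrafilter on the set of finite subcomplexes that contains $\{Z\mid Z\supset Z_0\}$ for every finite $Z_0$. Define a marking $Y'$ of the same complex by
\[Y'_p=\{y\mid f_0^Z(y)\in Y_p\text{ for almost all }Z\}\supset Y_p\]
Let $Z_0$ be a finite subcomplex. Since $P$ is finite, there is a finite $Z\supset Z_0$ such that
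\begin{equation}\label{reflect}
y\in Y'_p\iff f_0^Z(y)\in Y_p
\end{equation}
for all vertices $y$ of $Z_0$ and all $p$. So $f_0^Z$ restricts to a map of marked complexes from $Z_0\subset Y'$ to $Y$. Composing it with an $m$-contraction of its image, and with $Y^+\subset(Y')^+$, gives an $m$-contraction of $Z_0$ in $Y'$. Thus $Y'$ has depth at most $m$, and $Y'=Y$ by maximality. By \eqref{reflect}, the restriction to $Z_0$ of the contraction of $Z$ has the required property.
\end{proof}

Let $C(Y)$ be the $P$-diagram of ordered chain complexes of $Y$. In degree $n$, the group $C(Y)_p$ is free on the tuples $(y_0,\dots,y_n)$ in $Y_p$ whose entries form a simplex. Write $\varepsilon\colon C(Y)\to\Z$ for the augmentation. A morphism in the derived category of $Ab^P$ is a \emph{ghost} if it is zero on homology. The use of ghosts to bound projective dimension is standard, see \cite{Chr}.

\begin{lemma}\label{ghost}
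If $Y$ has depth at most $m$, then $g_{2m}\cdots g_1\varepsilon=0$ for every composable sequence of ghosts $g_1,\dots,g_{2m}$ starting at $\Z$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$ then $Y$ is empty. Let $m\geq1$. The augmentation factors through the augmentation of any larger marking, so we may assume the conclusion of Lemma \ref{core}.

Call a vertex $y$ \emph{exposed of type $p$} if $\{q\mid y\in Y_q\}=\{q\mid q\geq p\}$ and all the vertices adjacent to $y$ lie in $Y_p$. Adjacent exposed vertices have the same type. Let $Y^\circ$ be the full subcomplex on the vertices that are not exposed. We show that $Y^\circ$ has depth at most $m-1$.

Define $r\colon Y^+\to(Y^\circ)^+$ by sending each exposed vertex of type $p$ to $k_p$ and fixing the other vertices. It preserves the markings. To see that it is simplicial, consider a simplex $\sigma\cup\{k_q\mid q\in S\}$ in which $\sigma$ contains an exposed vertex of type $p$. Then $\sigma\subset Y_p$, and every $q\in S$ satisfies $q\geq p$. Hence $S\cup\{p\}$ is a chain and the image is a simplex.

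Let $Z\subset Y^\circ$ be finite. Suppose that a vertex $y$ of $Z$ lies in $Y_q$ exactly for $q\geq p$. As $y$ is not exposed, some edge joins it to a vertex outside $Y_p$. Add one such edge for each such $y$, to get a finite subcomplex $Z'\subset Y$. Choose an $m$-contraction $f_0,\dots,f_m$ of $Z'$ as in Lemma \ref{core}. We claim that $rf_1$ maps $Z$ into $Y^\circ$.

Suppose instead that $rf_1(y)=k_p$ for a vertex $y$ of $Z$. Then $f_1(y)$ is either $k_p$ or exposed of type $p$. In both cases, every vertex of $Y$ that is equal or adjacent to $f_1(y)$ lies in $Y_p$. Let $z$ be $y$ or a neighbour of $y$ in $Z'$. Contiguity gives $f_0(z)\in Y_p$, and therefore $z\in Y_p$. On the other hand $rf_1$ preserves the markings, so $y\in Y_q$ implies $q\geq p$. Thus $y$ lies in $Y_q$ exactly for $q\geq p$, and all its neighbours in $Z'$ lie in $Y_p$. This contradicts the choice of $Z'$ and proves the claim. The maps $rf_1,\dots,rf_m$ now restrict to an $(m-1)$-contraction of $Z$ in $Y^\circ$.

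By induction, $g_{2m-2}\cdots g_1\varepsilon$ vanishes on $C(Y^\circ)$. It therefore factors through a morphism $h$ with source $B=C(Y)/C(Y^\circ)$. A tuple that contains an exposed vertex of type $p$ lies in $Y_q$ exactly when $q\geq p$. Consequently
\[B\cong\bigoplus_{p\in P}\Z[P(p,-)]\otimes A_p\]
where the $A_p$ are complexes of free abelian groups. Let $B'\subset B$ be the subcomplex given by the cycles of the $A_p$. Both $B'$ and $B/B'$ are complexes of free diagrams with zero differential. A morphism out of such a complex in the derived category is determined by its effect on homology. Hence $g_{2m-1}h$ vanishes on $B'$, it factors through $B/B'$, and it is killed by $g_{2m}$.
\end{proof}

\begin{lemma}\label{bound}
If there is a weight $W\colon P\to Cat$ of diameter at most $m$, then $\cd P<2m$.
\end{lemma}

\begin{proof}
Write $\bar w$ for the image in $W_t$ of an object $w$ of $W_p$. Let $Y$ be the complex whose vertices are the objects of $W_t$, and whose simplices are the finite non-empty sets of objects that all map to a common object. Let $Y_p$ consist of the objects that map to $\bar w$ for some $w\in W_p$.

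Let $X_p$ be the poset of non-empty, possibly infinite, subsets of $Y_p^+$ all of whose finite non-empty subsets are simplices of $Y^+$. Let $X'_p\subset X_p$ consist of the sets that contain only vertices $k_q$. The inclusions $\alpha\subset\alpha\cup\{k_p\}\supset\{k_p\}$ show that the diagrams $X$ and $X'$ are pointwise conical. Define $\Phi^0\colon W\to X$ by sending $w$ to the set of objects that map to $\bar w$. By hypothesis there is a natural transformation $\Phi^m\colon W\to X'\subset X$, and there is a zig-zag $\Phi^0,\Phi^1,\dots,\Phi^m$ in $\Hom(W,X)$.

For each $s$ and each object $y$ of $W_t$ choose a vertex $f_s(y)\in\Phi^s_t(y)$. If $y$ maps to $z$, then $f_s(y)\in\Phi_t^s(z)$. This shows that $f_s\colon Y\to Y^+$ is simplicial. Taking $z=\bar w$ shows that it preserves the markings. One of the sets $\Phi_t^s(z)$ and $\Phi_t^{s+1}(z)$ contains the other, so $f_s$ and $f_{s+1}$ are contiguous. Hence the $f_s$ form an $m$-contraction of $Y$, and $Y$ has depth at most $m$.

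Sending $w_0\to\dots\to w_n$ to $(\bar w_0,\dots,\bar w_n)$ defines a map from the unnormalized chains of $NW$ to $C(Y)$. Its composite with $\varepsilon$ is a quasi-isomorphism, because $W$ is pointwise contractible. By Lemma \ref{ghost}, every composite of $2m$ ghosts starting at $\Z$ is zero.

Let $\Omega^0=\Z,\Omega^1,\dots$ be the syzygies of a projective resolution of $\Z$. The connecting morphisms $\Omega^s[s]\to\Omega^{s+1}[s+1]$ are ghosts. The composite of the first $2m$ of them is an element of
\[\Ext^{2m}(\Z,\Omega^{2m})\cong\Ext^1(\Omega^{2m-1},\Omega^{2m})\]
It classifies the extension that presents $\Omega^{2m-1}$ as a quotient of a projective diagram. This extension therefore splits, and $\Omega^{2m-1}$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem $D$]
If $\cd I$ is finite, a weight exists by Lemma \ref{EG} and Theorem $F$. Conversely, suppose that $W$ computes homotopy limits, and let $m$ be as in Lemma \ref{diam}.

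Assume that the over categories of $I$ are finite posets, and let $v\colon I/j\to I$ be the projection. The components of $i/v$ are indexed by the morphisms $i\to j$, and each has an initial object. Lemmas \ref{diam} and \ref{bound} give $\cd(I/j)<2m$ for every $j$. Let $\Omega$ be a $(2m-1)$-st syzygy of $\Z$ in $Ab^I$. Restriction along $v$ is exact and preserves free diagrams, so the restriction of $\Omega$ to $I/j$ is projective.

Let $L_j\Omega$ be the colimit of $\Omega$ over $I/j$ with its terminal object removed. The map $L_j\Omega\to\Omega_j$ is injective with free cokernel, since this holds for free diagrams on $I/j$ and passes to summands. Choose a complement $B_j\subset\Omega_j$ to its image. The induced map
\[\bigoplus_j\Z[I(j,-)]\otimes B_j\longrightarrow\Omega\]
is an isomorphism at every object $j$, by induction on the cardinality of $I/j$. Hence $\Omega$ is free and $\cd I<2m$.

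Finally let $I=\Delta$. Let $v\colon\sd[n]\to\Delta$ send a non-empty subset of $[n]$ to the corresponding ordinal. The components of $[k]/v$ are indexed by the maps $[k]\to[n]$, and in each of them the image of the map gives an initial object. Hence $\cd(\sd[n])<2m$ for all $n$. However, the normalized chains of the faces of $\Delta^n$ form a free resolution of $\Z$ on $\sd[n]$, with one generator for each face. If $M$ is $\Z$ at the top face and zero elsewhere, this resolution gives $\Ext^n(\Z,M)=\Z$. This is a contradiction for $n\geq2m$.
\end{proof}

\section{Arbitrary homotopy limits of categories}

In this section we prove Theorem $R$. The lemmas hold for any category $J$ whose over categories are finite posets. For $Y\colon J\to sSet$, let $\F^J/Y$ be the category of diagrams $K\colon J\to\F$ equipped with a map to $Y$. We do not distinguish between a finite weakly contractible simplicial set and its representative in $\F$.

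\begin{lemma}\label{contr}
If $Z\colon J\to sSet$ is pointwise weakly contractible, then $\F^J/Z$ is contractible.
\end{lemma}

\begin{proof}
We first show that every map $H\to Z$ with $H$ pointwise finite factors through an object of $\F^J$. Suppose that $J$ is a point. The map $H\to\Ex^\infty Z$ extends over the cone $CH$, and the extension lands in some $\Ex^kZ$. By adjunction, $H\to Z$ factors through the pushout of
\[H\longleftarrow\Sd^kH\longrightarrow\Sd^kCH\]
This pushout is finite, and it is weakly contractible by left properness. For general $J$ we construct $H\to H'\to Z$ by induction on the cardinality of $J/j$. The latching objects $L_j$ are finite colimits. So $H_j\amalg_{L_jH}L_jH'$ is finite, and we obtain $H'_j$ by factoring its map to $Z_j$ as above.

In particular $\F^J/Z$ is non-empty. By simplicial approximation, it remains to show that every functor $a\mapsto K^a$ from a finite poset $A$ to $\F^J/Z$ is null-homotopic. Form the Bousfield--Kan homotopy colimits
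\[H^a=\hocolim_{A/a}K\qquad\qquad H=\hocolim_AK\]
They are pointwise finite and they map to $Z$. The natural map $H^a\to K^a$ is a pointwise weak equivalence, so $H^a$ lies in $\F^J$. Factor $H\to Z$ through an object $H'$ of $\F^J$. Then $K^a\leftarrow H^a\to H'$ is a natural zig-zag to a constant functor.
\end{proof}

\begin{lemma}\label{cocycle}
For every $Y\colon J\to sSet$ there is a natural zig-zag of weak equivalences $N(\F^J/Y)\simeq\holim_JY$.
\end{lemma}

\begin{proof}
Call a map $Y\to Y'$ \emph{good} if $K\times_{Y'}Y$ is pointwise weakly contractible for every object $K\to Y'$ of $\F^J/Y'$. The over categories of the functor $\F^J/Y\to\F^J/Y'$ are the categories $\F^J/(K\times_{Y'}Y)$. By Lemma \ref{contr} and Quillen's Theorem $A$, a good map therefore induces a weak equivalence. Pointwise trivial fibrations are good.

Let $Y\to Y'$ be a functorial fibrant replacement in the injective model structure, and let $M=Y\times_{Y'}(Y')^{\Delta^1}$. The projection $M\to Y$ is a pointwise trivial fibration. We claim that the evaluation $M\to Y'$ at the other end is good. For $K\to Y'$, the diagram $M\times_{Y'}K$ is the pullback of the pointwise fibration $(Y')^{\Delta^1}\to Y'\times Y'$ to $Y\times K$. By right properness it is weakly equivalent to the pullback to $Y'\times K$, which maps to $K$ by a pointwise trivial fibration. This proves the claim. The constant paths give a section of $M\to Y$ whose composite to $Y'$ is the given map. Hence $\F^J/Y\to\F^J/Y'$ is a weak equivalence.

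Consider now the bisimplicial set $(n,q)\mapsto N_q\big(\F^J/(Y')^{\Delta^n}\big)$. The evaluations $(Y')^{\Delta^n}\to Y'$ are good, so its diagonal is weakly equivalent to $N(\F^J/Y')$. For fixed $q$ it is the simplicial set
\[\coprod_{K^0\to\dots\to K^q}\Hom(K^q,Y')\]
Every diagram is injectively cofibrant, so the weak equivalence $K^q\to\ast$ induces a weak equivalence $\lim Y'\to\Hom(K^q,Y')$. The diagonal is therefore also weakly equivalent to $N(\F^J)\times\lim Y'$. The first factor is contractible because $\F^J$ has a terminal object, and the second is a model for $\holim_JY$.
\end{proof}

\begin{proof}[Proof of Theorem $R$]
When $J$ is a point, Lemma \ref{cocycle} gives $NRC\simeq NC$. To see that $RC$ is fibrant, let $a\mapsto K^a$ be a functor from $A=T\Lambda^n_n$ to $RC$. Form $H^a$ and $H$ as in the proof of Lemma \ref{contr}. Since $A$ is contractible, $H$ is weakly contractible. The map $H^a\to H$ is injective and $H^a\to K^a$ is a weak equivalence, so the pushout $G^a=K^a\amalg_{H^a}H$ is an object of $RC$. The natural maps $K^a\to G^a\leftarrow H$ verify the criterion of Meier and Ozornova.

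Now let $u\colon J\to I$ be as in the introduction. The over categories of $J$ are the finite posets $\sd[n]$. The objects of $u/i$ are the functors $[n]\to I/i$, and appending the terminal object $\id_i$ shows that $u/i$ is conical. By the cofinality theorem \cite[19.6.7]{Hir}, $\holim_INX$ is weakly equivalent to $\holim_J(NX\circ u)$.

A natural transformation $\Phi\colon u/-\to RX$ amounts to objects $x_j=\Phi_{u(j)}(j,\id)$ of $RX_{u(j)}$, together with morphisms $u(\theta)_\ast x_j\to x_{j'}$ that are functorial in $\theta\colon j\to j'$. This is a diagram $J\to\F$ with a map to $NX\circ u$. The same description applies to morphisms, so that
\[\Hom(u/-,RX)\cong\F^J/(NX\circ u)\]
The theorem follows from Lemma \ref{cocycle}.
\end{proof}

\section{Equivariant homotopy limits of categories}

Let the finite group $G$ act on $I$. For a subgroup $H\leq G$, write $H\!\int\!I$ for the Grothendieck construction of the restricted action. A $G$-diagram is a functor on $G\!\int\!I$, and $N(I/-)$ is an example. For two $G$-diagrams $W$ and $X$, the group acts by conjugation on the natural transformations $\Hom(W,X)$ of the underlying $I$-diagrams. The $H$-fixed points are the natural transformations over $H\!\int\!I$.

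The homotopy limit of a $G$-diagram of simplicial sets $Y$ is the simplicial $G$-set $\Hom(N(I/-),Y')$, where $Y\to Y'$ is a map of $G$-diagrams such that each $Y_i^H\to(Y'_i)^H$ with $H\leq G_i$ is a weak equivalence to a Kan complex \cite{DM}. The functors $N$ and $E$ commute with fixed points. Under the hypothesis of Theorem $F_G$ we may therefore take $Y'=EX$ for $Y=NX$. The map of the theorem is then $\gamma$, which is equivariant by naturality.

\begin{proof}[Proof of Theorem $F_G$]
Fix $H\leq G$. On $H$-fixed points, $\gamma$ is the comparison map of Section \ref{finite} for the indexing category $H\!\int\!I$ and the diagram $K=N(I/-)$. The skeletal filtration of $K$ is finite and equivariant. Its $n$-th step attaches $O^n\times\Delta^n$, where
\[O^n=\coprod_\sigma I(\sigma(n),-)\]
and $\sigma$ runs through the non-degenerate $n$-simplices of $NI$. The category of natural transformations from $O^n$ to $X$ over $H\!\int\!I$ is
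\[\Big(\prod_\sigma X_{\sigma(n)}\Big)^H\cong\prod_{[\sigma]}X_{\sigma(n)}^{H_\sigma}\]
The last product is over representatives of the $H$-orbits, and $H_\sigma\leq G_{\sigma(n)}$ is the stabilizer of $\sigma$. Each factor is fibrant by hypothesis, and hence so is the product. Lemma \ref{cells} shows that $\gamma$ is a weak equivalence on $H$-fixed points.
\end{proof}

\end{document}
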